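# Algebraic cocompleteness without GCH

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adámek proved under GCH that every endofunctor of the category $\mathbf{Set}_{\le\lambda}$ of sets of size at most $\lambda$ has a terminal coalgebra when $\lambda$ is regular and uncountable. He proved the same for a class of similar categories, and asked what holds without GCH. We show that $\lambda^{\aleph_0}=\lambda$ is always necessary. It is sufficient for $\lambda<\aleph_\omega$, for all $\lambda$ (including singular ones) under a weak form of GCH, and for all $\lambda$ if there is no inner model with a measurable cardinal. Its failure to be sufficient, even at $\lambda=2^{\aleph_0}$, is equiconsistent with a measurable cardinal. We also prove in ZFC that the answer depends only on $\lambda$ and not on the category.

## 1. Introduction

We work in ZFC. A category is *algebraically cocomplete* if every endofunctor has a terminal coalgebra.

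Throughout, $\mathcal K$ is a locally small cocomplete category, $w$ is a cardinal, and $\mathcal C$ is a set of at most $w$ objects such that:

* **(W1)** every object is a coproduct of members of $\mathcal C$;
* **(W2)** if $\nu\ge w$ is infinite and $X$ is a coproduct of at most $\nu$ members of $\mathcal C$, then $|\mathcal K(C,X)|\le\nu$ for all $C\in\mathcal C$.

When $\mathcal C$ represents the connected objects, this is Adámek's notion of *width* at most $w$, in the form used in his proofs [2]. For infinite $\lambda\ge w$, let $\mathcal K_{\le\lambda}$ be the full subcategory of coproducts of at most $\lambda$ members of $\mathcal C$. The examples in [2] are sets, nominal sets, $S$-sorted sets ($\lambda\ge|S|$), $K$-vector spaces ($\lambda\ge|K|$), and $G$-sets ($\lambda\ge2^{|G|}$).

We assume that $\mathcal K$ is not a preorder. Otherwise $\mathcal K_{\le\lambda}=\mathcal K$ is equivalent to a complete lattice, and the Knaster–Tarski theorem applies.

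### Previous results

Adámek and Koubek [3] showed that all endofunctors of $\mathbf{Set}_{\le\lambda}$ have initial algebras. For terminal coalgebras, following work on classes [1, 4], the best results I know are those of Adámek [2]:

* Under GCH, if $\mathcal K$ is also cowellpowered and $\lambda>w$ is regular and uncountable, then $\mathcal K_{\le\lambda}$ is algebraically cocomplete [2, Theorem 2.14]. The proof uses GCH through the equation $\lambda^{<\lambda}=\lambda$.
* $\mathbf{Set}_{\le\aleph_0}$ and $\mathbf{Set}_{\le\aleph_\omega}$ are not algebraically cocomplete, and $\mathbf{Set}_{\le\aleph_1}$ is algebraically cocomplete if and only if CH holds.
* If $\operatorname{cf}\lambda=\omega$ and no cardinal $\le\lambda$ is measurable, then all endofunctors of $\mathbf{Set}_{\le\lambda}$ are finitary.

That paper ends with two questions. What can be proved without GCH? Does the last result have an analogue for other cofinalities?

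### New results

Let $\kappa$ be an infinite regular cardinal. A filter on $A$ is *$\kappa$-indecomposable* if every function $A\to\kappa$ is bounded on some member of the filter. Call a cardinal $\theta>\kappa$ *$\kappa$-exceptional* if it carries a uniform $\kappa$-indecomposable ultrafilter.

Let $\kappa(\lambda)$ be the least cardinal $\kappa$ with $\lambda^\kappa>\lambda$; it is regular. Call $\lambda$ *tame* if, for $\kappa=\kappa(\lambda)$, there is no $\kappa$-exceptional cardinal $\le\min(\lambda,2^\kappa)$.

**Theorem A.** *Let $\lambda\ge w$ be infinite. If $\mathcal K_{\le\lambda}$ is algebraically cocomplete, then $\lambda^{\aleph_0}=\lambda$. If $\lambda$ is tame, then*
$$\mathcal K_{\le\lambda}\text{ is algebraically cocomplete}\iff\lambda^{\aleph_0}=\lambda .$$
*Each of the following implies that $\lambda$ is tame:*

1. *$\min(\lambda,2^\kappa)<\kappa^{+\omega}$, where $\kappa=\kappa(\lambda)$;*
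2. *there is no inner model with a measurable cardinal.*

Condition 1 holds if $\lambda^{<\lambda}=\lambda$, so Theorem A contains Adámek's theorem. It also gives the following, for $\lambda\ge w$.

* In ZFC, $\mathcal K_{\le\aleph_n}$ is algebraically cocomplete if and only if $2^{\aleph_0}\le\aleph_n$.
* If $2^\theta<\theta^{+\omega}$ for every regular $\theta$, the displayed equivalence holds for every $\lambda$.
* Under GCH, $\mathcal K_{\le\lambda}$ is algebraically cocomplete if and only if $\operatorname{cf}\lambda>\omega$, whatever large cardinals exist.

The next theorem needs no tameness.

**Theorem B.** *For every infinite $\lambda\ge w$, the category $\mathcal K_{\le\lambda}$ is algebraically cocomplete if and only if $\mathbf{Set}_{\le\lambda}$ is.*

Tameness cannot be dropped from Theorem A unless measurable cardinals are inconsistent.

**Theorem C.** *The following are equiconsistent over ZFC:*

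1. *there is a measurable cardinal;*
2. *for some infinite $\lambda=\lambda^{\aleph_0}$, the category $\mathbf{Set}_{\le\lambda}$ is not algebraically cocomplete;*
3. *$\mathbf{Set}_{\le2^{\aleph_0}}$ is not algebraically cocomplete.*

Section 3 reduces algebraic cocompleteness to a combinatorial statement. Section 4 proves that statement for tame $\lambda=\lambda^{\aleph_0}$, and Section 5 forces its failure. Section 6 answers Adámek's second question.

Apart from textbook set theory and forcing, we use two published results. Both are recalled in [10, Theorems 2.1 and 1.6].

**Fact 1** (Čudnovskiĭ–Čudnovskiĭ [6], Kunen–Prikry [9]). If $\theta$ is regular, every $\theta$-indecomposable ultrafilter is $\theta^+$-indecomposable.

**Fact 2** (Donder [7, Theorem 4.5]). Suppose there is no inner model with a measurable cardinal, and let $\kappa<\theta$ be infinite cardinals. Then every uniform ultrafilter on $\theta$ has members $X_\xi$ ($\xi<\kappa$) such that each point lies in only finitely many $X_\xi$.

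A uniform ultrafilter on a regular $\theta$ is not $\theta$-indecomposable. So by Fact 1, all $\kappa$-exceptional cardinals are at least $\kappa^{+\omega}$. In Fact 2, the function $x\mapsto\sup\{\xi:x\in X_\xi\}$ is unbounded in $\kappa$ on every member of the ultrafilter. This proves the last assertion of Theorem A.

## 2. Small filters and germs

Let $\kappa=\kappa(\lambda)$. König's theorem gives $\omega\le\kappa\le\operatorname{cf}\lambda$, and by definition $\lambda^{<\kappa}=\lambda$. The cardinal $\kappa$ is regular, since otherwise $\lambda^\kappa\le(\lambda^{<\kappa})^{\operatorname{cf}\kappa}=\lambda$. If $\lambda$ is a strong limit, then $\kappa(\lambda)=\operatorname{cf}\lambda$.

Filters may be improper. For functions $f,g$ on $A$, put $[f=g]=\{x:f(x)=g(x)\}$. For a filter $\mathcal F$ on $A$, the reduced power $R^A/\mathcal F$ identifies $f$ and $g$ when $[f=g]\in\mathcal F$. Call $\mathcal F$ *$\lambda$-small* if $|\lambda^A/\mathcal F|\le\lambda$. In that case $|R^A/\mathcal F|\le\lambda$ whenever $|R|\le\lambda$.

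**Lemma 2.1.** *Every $\lambda$-small filter is $\kappa(\lambda)$-indecomposable.*

*Proof.* Let $\kappa=\kappa(\lambda)$, and suppose $f:A\to\kappa$ is unbounded on every member of $\mathcal F$. For $b\in\lambda^\kappa$, consider the function $x\mapsto b{\restriction}f(x)$ from $A$ to $\lambda^{<\kappa}$. These $\lambda^\kappa>\lambda$ functions are pairwise inequivalent modulo $\mathcal F$, and their codomain has size $\lambda$. ∎

**Lemma 2.2.** *Let $\kappa$ be regular. If no cardinal $\le|R|$ is $\kappa$-exceptional, then every $\kappa$-indecomposable filter on $R$ has a member of size $<\kappa$.*

*Proof.* Otherwise the filter extends to an ultrafilter containing the complements of all sets of size $<\kappa$. This ultrafilter is still $\kappa$-indecomposable. Restrict it to a member of least cardinality $\theta$. The restriction is uniform, and $\kappa\le\theta\le|R|$. Indecomposability excludes $\theta=\kappa$, so $\theta$ is $\kappa$-exceptional. ∎

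Let $\Phi=(\Phi_x)_{x\in A}$ be a family of filters on $A$. A set $O\subseteq A$ is *$\Phi$-open* if $O\in\Phi_x$ for all $x\in O$. These sets form a topology. We write $\mathcal N^\Phi_a$ for the neighbourhood filter of $a$.

A *$\lambda$-system* consists of sets $A,\Sigma$ of size at most $\lambda$ and $\lambda$-small filters $\mathcal F_s$ on $A$, for $s\in\Sigma$. A *labelling* is a function $\alpha:A\to\Sigma$. It determines the family $(\mathcal F_{\alpha(x)})_{x\in A}$, whose open sets we call *$\alpha$-open*.

Write $\alpha\sim_a\beta$ if $\alpha$ and $\beta$ agree on some $\alpha$-open set containing $a$. Such a set is also $\beta$-open, and $\sim_a$ is an equivalence relation. Its classes are the *germs at $a$*. The statement we need is the following.

> $\mathrm{Germ}(\lambda)$: in every $\lambda$-system there are at most $\lambda$ germs at each point.

**Lemma 2.3.** *$\mathrm{Germ}(\lambda)$ implies $\lambda^{\aleph_0}=\lambda$.*

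*Proof.* Take $A=\omega$ and $\Sigma=\omega\times\lambda$, and let $\mathcal F_{(n,\zeta)}$ be the principal ultrafilter at $n+1$. For $b\in\lambda^\omega$ put $\alpha_b(n)=(n,b(n))$. The only $\alpha_b$-open set containing $0$ is $\omega$. Hence the $\alpha_b$ have distinct germs at $0$. ∎

## 3. Terminal coalgebras and germs

**Theorem 3.1.** *For infinite $\lambda\ge w$, the following are equivalent:*

1. *$\mathcal K_{\le\lambda}$ is algebraically cocomplete;*
2. *every endofunctor of $\mathcal K_{\le\lambda}$ has a weakly terminal coalgebra;*
3. *$\mathrm{Germ}(\lambda)$.*

Since (3) does not mention $\mathcal K$, this proves Theorem B. With Lemma 2.3 it also proves the first assertion of Theorem A.

### Supports

The following use of retractions goes back to Trnková [13]. Counting graphs of functions takes the place of the almost disjoint families in [2, 4].

Suppose we are given an object $W$, a family $(C_i)_{i\in I}$ in $\mathcal C$, and morphisms $t_i:C_i\to W$. For $J\subseteq I$ put
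$$X_J=W+\coprod_{i\in J}C_i,\qquad X=X_I .$$
Let $m_J:X_J\to X$ be the canonical morphism. It has a retraction $r_J$, which sends each summand $C_i$ with $i\notin J$ into $W$ by $t_i$. The morphisms $p_J=m_Jr_J$ satisfy
$$p_I=\mathrm{id},\qquad p_Jp_{J'}=p_{J\cap J'}.\tag{1}$$

**Lemma 3.2.** *Let $\nu\ge w$ be infinite, with $W\in\mathcal K_{\le\nu}$ and $|I|\le\nu$. For any functor $H:\mathcal K_{\le\nu}\to\mathbf{Set}_{\le\nu}$ and any $x\in HX$, the set*
$$\mathcal F_x=\{J\subseteq I:Hp_J(x)=x\}$$
*is a $\nu$-small filter.*

*Proof.* It is a filter by (1). Let $Z=W+\coprod_{(i,\zeta)\in I\times\nu}C_i$. For $f:I\to\nu$ define two morphisms, both the identity on $W$:

* $e_f:X\to Z$ sends summand $i$ identically to summand $(i,f(i))$;
* $d_f:Z\to X$ sends summand $(i,f(i))$ identically to summand $i$, and every other summand $(i,\zeta)$ into $W$ by $t_i$.

Then $d_fe_g=p_{[f=g]}$. If $He_f(x)=He_g(x)$, applying $Hd_f$ gives $x=Hp_{[f=g]}(x)$, so $[f=g]\in\mathcal F_x$. Hence $|\nu^I/\mathcal F_x|\le|HZ|\le\nu$. ∎

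**Lemma 3.3.** *If $e:B\to Q$ is an epimorphism in $\mathcal K$ and $B\in\mathcal K_{\le\lambda}$, then $Q\in\mathcal K_{\le\lambda}$.*

*Proof.* Decompose $Q$ by (W1). Let $W$ consist of one copy of each member of $\mathcal C$ that occurs. Then $Q$ has the form $X$ above, with $W\in\mathcal K_{\le\lambda}$.

Let $x:C\to Q$ with $C\in\mathcal C$. Apply Lemma 3.2 to $H=\mathcal K(C,-)$. The filter $\{J:p_Jx=x\}$ is then $\nu$-small for all sufficiently large $\nu$. Taking $\nu$ to be a strong limit of cofinality $\theta$, Lemma 2.1 shows that the filter is $\theta$-indecomposable, for every infinite regular $\theta$.

A member $J$ of least cardinality is therefore finite. Otherwise $J$ would be an increasing union of $\operatorname{cf}|J|$ smaller sets, and one of these would belong to the filter.

Applying this to each component of $e$ gives $J\subseteq I$ with $|J|\le\lambda$ and $p_Je=e$. Thus $p_J=\mathrm{id}$ and $Q\cong X_J$. ∎

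The next lemma is the usual largest-quotient construction [1, 2, 5]. Recall that the forgetful functor from coalgebras creates colimits.

**Lemma 3.4.** *Let $F$ be an endofunctor of $\mathcal K_{\le\lambda}$. Every coalgebra $S$ has a homomorphism to a coalgebra $T$ such that each coalgebra has at most one homomorphism to $T$.*

*Proof.* The category $\mathcal K_{\le\lambda}$ is essentially small. So we can form in $\mathcal K$ the wide pushout $e:S\to T$ of representatives of all homomorphisms out of $S$ that are epimorphisms in $\mathcal K$. The morphism $e$ is epic. By Lemma 3.3, $T\in\mathcal K_{\le\lambda}$, so $T$ is a coalgebra and $e$ is a homomorphism.

Let $u,v$ be parallel homomorphisms into $T$. Their coequalizer $q$ in $\mathcal K$ is a homomorphism for the same reason. By the definition of $e$, there is $k$ with $kqe=e$. Thus $kq=\mathrm{id}$, and $u=v$. ∎

### Proof of Theorem 3.1

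The implication (1)⇒(2) is trivial.

**(2)⇒(3).** Since $\mathcal K$ is not a preorder, some $C\in\mathcal C$ is the domain of two distinct parallel morphisms. Hence the injections $\iota_r$ ($r\in R$) of any copower $R\cdot C$ are pairwise distinct.

Given a $\lambda$-system, define
$$FY=\Big(\coprod_{s\in\Sigma}\mathcal K(C,Y)^A/\mathcal F_s\Big)\cdot C.\tag{2}$$
By (W2) and smallness, this is an endofunctor of $\mathcal K_{\le\lambda}$. Let $(T,\tau)$ be a weakly terminal coalgebra.

A labelling $\alpha$ gives a coalgebra on $A\cdot C$. Its $x$-th component is the injection indexed by $\big(\alpha(x),(y\mapsto\iota_y)/\mathcal F_{\alpha(x)}\big)$. Choose a homomorphism from this coalgebra to $T$, and let $h_\alpha:A\to\mathcal K(C,T)$ list its components. Then
$$\tau\circ h_\alpha(x)=\iota_{(\alpha(x),\,h_\alpha/\mathcal F_{\alpha(x)})}.$$
So $h_\alpha(x)=h_\beta(x)$ implies both $\alpha(x)=\beta(x)$ and $[h_\alpha=h_\beta]\in\mathcal F_{\alpha(x)}$. Thus $[h_\alpha=h_\beta]$ is an $\alpha$-open set on which $\alpha$ and $\beta$ agree. It follows that $h_\alpha(a)$ determines the germ of $\alpha$ at $a$. There are therefore at most $|\mathcal K(C,T)|\le\lambda$ germs at $a$.

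**(3)⇒(1).** Let $F$ be an endofunctor of $\mathcal K_{\le\lambda}$.

*Step 1: a common carrier.* Let $\mathcal C_0$ consist of those $C\in\mathcal C$ that occur in a decomposition of the carrier of some coalgebra into at most $\lambda$ members of $\mathcal C$. Choose such a coalgebra for each $C\in\mathcal C_0$. Let $(W,\sigma)$ be the coproduct of $\lambda$ copies of each chosen coalgebra.

Put $I=\mathcal C_0\times\lambda$ and $C_{(C,\zeta)}=C$. For every coalgebra $B$ we have isomorphisms of objects
$$B+W\cong\coprod_{i\in I}C_i\cong W.$$
Choose morphisms $t_i:C_i\to W$, and use the notation $X,X_J,m_J,r_J,p_J$ above. Call $c:X\to FX$ *normal* if $m_\emptyset:(W,\sigma)\to(X,c)$ is a homomorphism. Every coalgebra $B$ has a homomorphism to $W+(B+W)$, and hence to a normal coalgebra.

*Step 2: open sets give subcoalgebras.* Let $\Sigma$ be the set of pairs $(i,x)$ with $i\in I$ and $x:C_i\to FX$. Put
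$$\mathcal F_{(i,x)}=\{J\subseteq I:Fp_J\circ x=x\}.$$
This is a $\lambda$-system on $I$, by (W2) and Lemma 3.2 applied to $\mathcal K(C_i,F-)$. A normal $c$ gives the labelling $\alpha_c(i)=(i,c\iota_i)$.

Let $O$ be $\alpha_c$-open. Then $Fp_O\circ c\,m_O=c\,m_O$. This holds on $W$ by normality and on the other summands by openness. Hence $c_O=Fr_O\circ c\,m_O$ makes $m_O:(X_O,c_O)\to(X,c)$ a homomorphism. The structure $c_O$ depends only on $\alpha_c{\restriction}O$, and $c_\emptyset=\sigma$. If $O'\subseteq O$ is also open, the canonical morphism $X_{O'}\to X_O$ is a homomorphism, because $Fm_O$ is split monic.

*Step 3: gluing.* By $\mathrm{Germ}(\lambda)$, there is a set $\mathcal G$ of at most $\lambda$ normal structures with the following property. For every normal $c$ and every $i\in I$, some $d\in\mathcal G$ has $\alpha_c\sim_i\alpha_d$. Apply Lemma 3.4 to
$$(W,\sigma)+\coprod_{d\in\mathcal G}(X,d)$$
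to obtain $T$. To show that $T$ is terminal, it suffices to find a homomorphism from each normal $(X,c)$ to $T$.

For $i\in I$, choose $d\in\mathcal G$ and an $\alpha_c$-open set $O_i\ni i$ on which $\alpha_c=\alpha_d$. Then $c_{O_i}=d_{O_i}$, so there is a homomorphism $h_i:(X_{O_i},c_{O_i})\to T$. Define $h:X\to T$ to be the unique homomorphism on $W$, and to agree with $h_i$ on the summand $C_i$.

By uniqueness of homomorphisms into $T$, the maps $h_i$ and $h_k$ agree on $X_{O_i\cap O_k}$, and they agree with $h$ on $W$. Hence $hm_{O_i}=h_i$ for every $i$. The homomorphisms $m_\emptyset$ and $m_{O_i}$ ($i\in I$) are jointly epic, so $h$ is a homomorphism. ∎

## 4. Counting germs

In this section $\lambda$ is tame and $\lambda^{\aleph_0}=\lambda$. Thus $\kappa=\kappa(\lambda)$ is regular and uncountable. We prove $\mathrm{Germ}(\lambda)$, which completes the proof of Theorem A.

Even under GCH, a $\lambda$-small filter need not contain a set of size $<\kappa$. For example, take a measure on a measurable cardinal $\mu$, and let $\lambda=\mu^{+\omega_1}$. So it is not enough to count subcoalgebras of size $<\kappa$.

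Fix a set $A$ with $|A|\le\lambda$.

**Lemma 4.1.** *Let $\mathcal F$ be a $\kappa$-indecomposable filter on $A$.*

*(a) Every function on $A$ with at most $2^\kappa$ values takes fewer than $\kappa$ values on some member of $\mathcal F$.*

*(b) $|\eta^A/\mathcal F|\le\lambda$ for every ordinal $0<\eta<\kappa$.*

*Proof.* (a) Push $\mathcal F$ forward to the range of the function, which has size at most $\min(\lambda,2^\kappa)$. The resulting filter is $\kappa$-indecomposable. Apply tameness and Lemma 2.2.

(b) This is Silver's finest-partition argument [12]. Suppose $|\eta^A/\mathcal F|>\lambda$. We choose $f_\xi:A\to\eta$ recursively for $\xi<\kappa$, and write $h_\xi(x)=(f_\zeta(x))_{\zeta<\xi}$.

By (a), $h_\xi$ takes fewer than $\kappa$ values on a member of $\mathcal F$. So the functions $u\circ h_\xi$, for $u:\eta^\xi\to\eta$, represent at most $\lambda^{<\kappa}=\lambda$ classes. Choose $f_\xi$ outside these classes.

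By (a) again, $h_\kappa$ takes fewer than $\kappa$ values on some $B\in\mathcal F$. Since $\kappa$ is regular, these values have distinct restrictions to some $\xi<\kappa$. Then $f_\xi$ is a function of $h_\xi$ on $B$, a contradiction. ∎

Given a family $\Phi$ of filters and $B\subseteq A$, define
$$B^{(0)}=B,\qquad B^{(\xi+1)}=\{x\in B^{(\xi)}:B^{(\xi)}\in\Phi_x\},$$
taking intersections at limits. These sets are monotone in $B$, and each contains every open subset of $B$. They decrease in $\xi$ and stabilize at the interior of $B$.

**Lemma 4.2.** *Suppose every $\Phi_x$ is $\kappa$-indecomposable.*

*(a) The interior of $B$ is $\bigcap_{\xi<\kappa}B^{(\xi)}$.*

*(b) Every neighbourhood filter $\mathcal N_a^\Phi$ is $\kappa$-indecomposable.*

*Proof.* (a) We show that $B^{(\kappa)}$ is open. Let $x\in B^{(\kappa)}$, so that $B^{(\xi)}\in\Phi_x$ for all $\xi<\kappa$. Let $f(y)$ be the least $\xi<\kappa$ with $y\notin B^{(\xi)}$, or $0$ if there is none. Choose $M\in\Phi_x$ and $\gamma<\kappa$ with $f<\gamma$ on $M$. Then $M\cap B^{(\gamma)}\subseteq B^{(\kappa)}$, so $B^{(\kappa)}\in\Phi_x$.

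(b) Let $\ell:A\to\kappa$ and $B_\gamma=\{x:\ell(x)<\gamma\}$ for $\gamma<\kappa$. Suppose no $B_\gamma$ is a neighbourhood of $a$. Let $\rho_\gamma(x)$ be the least $\xi$ with $x\notin B_\gamma^{(\xi)}$, or $\infty$ if there is none. Then $\rho_\gamma(a)<\infty$ for all $\gamma$. Put
$$P_{x,\gamma}=\{y:\rho_\gamma(y)<\rho_\gamma(x)\}.$$
If $0<\rho_\gamma(x)<\infty$, then $\rho_\gamma(x)$ is a successor $\xi+1$, and $A\setminus P_{x,\gamma}=B_\gamma^{(\xi)}\notin\Phi_x$. In this case $P_{x,\gamma}$ meets every member of $\Phi_x$.

For each $x$, apply Lemma 4.1(a) to $\Phi_x$ and the function $y\mapsto\{\gamma<\kappa:y\in P_{x,\gamma}\}$. In the resulting member of $\Phi_x$, choose one point for each value taken. This gives a set $Y_x$ of size $<\kappa$ that meets $P_{x,\gamma}$ for every $\gamma$ with $0<\rho_\gamma(x)<\infty$.

Since $\kappa$ is regular and uncountable, there is a set $Y\ni a$ of size $<\kappa$ with $Y_x\subseteq Y$ for all $x\in Y$. Choose $\gamma$ with $Y\subseteq B_\gamma$, and then choose $x\in Y$ minimizing $\rho_\gamma(x)$. We have $0<\rho_\gamma(x)<\infty$. So $Y_x$ contains a point of smaller rank, a contradiction. ∎

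**Theorem 4.3.** *$\mathrm{Germ}(\lambda)$ holds.*

*Proof.* Fix a $\lambda$-system $(A,\Sigma,(\mathcal F_s))$ and a point $a\in A$.

*Step 1: approximations of depth $<\kappa$.* For each labelling $\alpha$ define functions $k^\alpha_\xi$ on $A$, for $\xi<\kappa$, by
$$k_0^\alpha=\alpha,\qquad k^\alpha_{\xi+1}(x)=\big(k^\alpha_\xi(x),\ \alpha(x),\ k^\alpha_\xi/\mathcal F_{\alpha(x)}\big),$$
and by $k^\alpha_\xi(x)=(k^\alpha_\zeta(x))_{\zeta<\xi}$ at limits.

For each $\xi<\kappa$, all the $k_\xi^\alpha$ take values in one set of size at most $\lambda$. This follows by induction, using smallness at successors and $\lambda^{<\kappa}=\lambda$ at limits. Induction on $\xi$ also gives
$$[k^\alpha_\xi=k^\beta_\xi]=[\alpha=\beta]^{(\xi)},$$
where the right side is computed from the filters $\mathcal F_{\alpha(x)}$.

For each $\xi<\kappa$, choose one labelling for each possible value of $k^\alpha_\xi(a)$. We obtain a set $\mathcal G$ of at most $\lambda$ labellings such that, for every $\alpha$ and $\xi<\kappa$, some $g_\xi\in\mathcal G$ satisfies
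$$a\in[\alpha=g_\xi]^{(\xi)}.\tag{3}$$

*Step 2: covering a germ by fewer than $\kappa$ members of $\mathcal G$.* Fix $\alpha$, choose $g_\xi$ as in (3), and put $B=\bigcup_{\xi<\kappa}[\alpha=g_\xi]$. Then $a\in B^{(\xi)}$ for all $\xi<\kappa$. By Lemmas 2.1 and 4.2(a), $B$ is a neighbourhood of $a$ in the topology of $\alpha$.

For $x\in B$ let $p(x)$ be the least $\xi$ with $\alpha(x)=g_\xi(x)$, and put $p=0$ elsewhere. By Lemma 4.2(b), there are $0<\eta<\kappa$ and an $\alpha$-open set $O$, with $a\in O\subseteq B$, such that $p<\eta$ on $O$. Reset $p$ to $0$ outside $O$. We now have $\vec g=(g_\xi)_{\xi<\eta}$ and $p:A\to\eta$ with
$$\alpha(x)=g_{p(x)}(x)\qquad(x\in O).\tag{4}$$

*Step 3: counting the functions $p$.* The topology of $\alpha$ varies with $\alpha$, so we replace it by one that depends only on $\vec g$. Put
$$\Psi_x=\bigcap_{\xi<\eta}\mathcal F_{g_\xi(x)}.$$
Each $\Psi_x$ is $\kappa$-indecomposable, since $\kappa$ is regular and $\eta<\kappa$. By Lemmas 4.2(b) and 4.1(b), $|\eta^A/\mathcal N^\Psi_a|\le\lambda$.

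Assign to $\alpha$ the pair $(\vec g,\ p/\mathcal N_a^\Psi)$. There are at most $\lambda^{<\kappa}=\lambda$ sequences $\vec g$, and hence at most $\lambda$ such pairs.

Suppose $\alpha$ and $\alpha'$ receive the same pair, with witnesses $O,p$ and $O',p'$. Choose a $\Psi$-open set $N\ni a$ on which $p=p'$, and let $x\in O\cap O'\cap N$. By (4),
$$\alpha(x)=g_{p(x)}(x)=\alpha'(x).$$
The filter $\mathcal F_{\alpha(x)}$ therefore contains both $O$ and $O'$. It also contains $N$, because it extends $\Psi_x$. So $O\cap O'\cap N$ is $\alpha$-open and witnesses $\alpha\sim_a\alpha'$. ∎

## 5. A counterexample from a measurable cardinal

In Theorem C, statement 3 implies statement 2. By Theorem A, statement 2 implies that there is an inner model with a measurable cardinal. It remains to force statement 3 from a measurable cardinal. We do so by making the conclusion of Lemma 4.2(b) fail.

Consider the following property of $\lambda$, with the convention $\sup\emptyset=0$.

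> $(*)_\lambda$: The cardinal $\kappa=\kappa(\lambda)$ is uncountable. There are a set $D$ of size at most $\lambda$, a proper $\lambda$-small filter $\mathcal U$ on $D$, and unbounded sets $L_\xi\subseteq\kappa$ ($\xi\in D$) such that
> $$Z_\gamma:=\{\xi\in D:\sup(L_\xi\cap\gamma)<\gamma\}\in\mathcal U\qquad\text{for all }0<\gamma<\kappa.$$

**Lemma 5.1.** *If $(*)_\lambda$ holds, then $\mathrm{Germ}(\lambda)$ fails.*

*Proof.* Let $A=D^{<\omega}$ and $\Sigma=A\times\lambda^{<\kappa}$. Put
$$\mathcal F_{(t,u)}=\{B\subseteq A:\{\xi:t^\frown\xi\in B\}\in\mathcal U\}.$$
This is a $\lambda$-system. Define $r_t:\kappa\to\kappa$ for $t\in A$ by
$$r_\emptyset(\gamma)=\gamma,\qquad r_{t^\frown\xi}(\gamma)=\sup\big(L_\xi\cap r_t(\gamma)\big).$$
Each $r_t$ is nondecreasing and unbounded. Let $\ell(t)$ be the least $\gamma$ with $r_t(\gamma)>0$. For $b\in\lambda^\kappa$ put $\alpha_b(t)=(t,b{\restriction}\ell(t))$.

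Let $O$ be a nonempty $\alpha_b$-open set and let $\gamma<\kappa$. Choose $t\in O$ minimizing $r_t(\gamma)$. If $r_t(\gamma)>0$, then some $\xi\in Z_{r_t(\gamma)}$ has $t^\frown\xi\in O$, contradicting minimality. So $r_t(\gamma)=0$, that is, $\ell(t)>\gamma$.

Thus $\ell$ is unbounded on $O$, and $\alpha_b{\restriction}O$ determines $b$. Hence there are at least $\lambda^\kappa>\lambda$ germs at the empty sequence. ∎

By the proof of Theorem 3.1, the functor (2) for this system has no weakly terminal coalgebra. On $\mathbf{Set}_{\le\lambda}$ it is simply $X\mapsto\lambda\times(X^D/\mathcal U)$.

Write $\mathbb A_\delta(S)$ for the poset of partial functions $S\to2$ of size $<\delta$, ordered by reverse inclusion. The idea below of building an indecomposable filter from small pieces of dense sets comes from constructions of non-regular ultrafilters, such as Huberich's [8].

**Proposition 5.2.** *Let $\mu$ be measurable, let $\kappa<\mu$ be Mahlo, and let $G$ be generic for $\mathbb P=\mathbb A_\kappa(\mu\times\kappa)$. For $\xi<\mu$ put*
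$$L_\xi=\{\beta<\kappa:(\textstyle\bigcup G)(\xi,\beta)=1\}.$$
*In $V[G]$ there is a proper $\kappa$-indecomposable filter on $\mu$ containing every $Z_\gamma$, $0<\gamma<\kappa$.*

*Proof.* Descending sequences of length $<\kappa$ in $\mathbb P$ have lower bounds. So $\mathbb P$ adds no sequences of ordinals of length $<\kappa$ and preserves stationary subsets of $\kappa$. Hence $\kappa$ is Mahlo in $V[G]$.

Let $j:V\to M$ be the ultrapower by a normal measure on $\mu$. Since $M$ is closed under $\mu$-sequences,
$$j(\mathbb P)\cong\mathbb P\times\mathbb Q,\qquad \mathbb Q=\mathbb A_\kappa(S),\qquad S=[\mu,j(\mu))\times\kappa .$$
The poset $\mathbb Q$ is the same in $M$, $V$ and $V[G]$. The embedding $j$ fixes every condition of $\mathbb P$. So whenever $H$ is $\mathbb Q$-generic over $V[G]$, it lifts to
$$\hat\jmath:V[G]\to M[G\times H],\qquad\hat\jmath(\tau^G)=j(\tau)^{G\times H}.$$
The term with index $\mu$ in the sequence $\hat\jmath\big((L_\xi)_{\xi<\mu}\big)$ is $\{\beta:(\bigcup H)(\mu,\beta)=1\}$.

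Work in $V[G]$. For $S'\subseteq S$ put $\operatorname{col}(S')=\{\beta:(\mu,\beta)\in S'\}$.

**Claim 1.** *For every dense $E\subseteq\mathbb Q$ there are an infinite regular $\delta<\kappa$ and $S'\subseteq S$ of size $<\kappa$ such that $\operatorname{col}(S')\subseteq\delta$ and $E\cap\mathbb A_\delta(S')$ is dense in $\mathbb A_\delta(S')$.*

Since $\kappa$ is inaccessible, we can build a continuous increasing chain $(S_\zeta)_{\zeta<\kappa}$ of subsets of $S$ of size $<\kappa$ with this property: every partial function $S_\zeta\to2$ has an extension in $E$ with domain contained in $S_{\zeta+1}$.

Since $\kappa$ is Mahlo, there is an infinite regular $\delta<\kappa$ such that $|S_\zeta|<\delta$ and $\operatorname{col}(S_\zeta)\subseteq\delta$ for all $\zeta<\delta$. Take $S'=S_\delta$. By regularity, each condition in $\mathbb A_\delta(S')$ has domain contained in some $S_\zeta$ with $\zeta<\delta$. It therefore has an extension in $E\cap\mathbb A_\delta(S')$. This proves Claim 1.

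For each $f:\mu\to\kappa$, the value $\hat\jmath(f)(\mu)$ is forced to be below $j(\kappa)=\kappa$. Let $E_f$ be the dense set of conditions deciding this value, and take $\delta_f,S_f$ from Claim 1. Since $|\mathbb A_{\delta_f}(S_f)|<\kappa$, there is $b_f<\kappa$ such that every condition in $E_f\cap\mathbb A_{\delta_f}(S_f)$ forces $\hat\jmath(f)(\mu)<b_f$. Put
$$B_f=\{\xi<\mu:f(\xi)<b_f\}.$$

**Claim 2.** *The sets $B_f$ and $Z_\gamma$ together have the finite intersection property.*

For successor $\gamma$ we have $Z_\gamma=\mu$. So take finitely many functions $f$ and a finite set $\Gamma$ of nonzero limit ordinals below $\kappa$. Enlarge $\Gamma$ to contain the corresponding $\delta_f$.

We build a condition $q\in\mathbb Q$, starting from $\emptyset$ and treating the elements of $\Gamma$ in increasing order. After stage $\gamma$ we will have
$$|q|\le|\gamma|,\qquad\operatorname{col}(\operatorname{dom}q)=\gamma,\qquad\sup\{\beta<\gamma:q(\mu,\beta)=1\}<\gamma.\tag{5}$$

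At the start of stage $\gamma$, the set $\operatorname{col}(\operatorname{dom}q)$ is a bounded subset of $\gamma$, and $|q|<\gamma$ if $\gamma$ is a cardinal. Treat in turn each of the chosen $f$ with $\delta_f=\gamma$. We have $q{\restriction}S_f\in\mathbb A_\gamma(S_f)$. Extend this restriction to some $q'\in E_f\cap\mathbb A_\gamma(S_f)$, and replace $q$ by $q\cup q'$. Since $\gamma=\delta_f$ is regular and $\operatorname{col}(S_f)\subseteq\gamma$, we still have $|q|<\gamma$, and $\operatorname{col}(\operatorname{dom}q)$ is still a bounded subset of $\gamma$.

Finish the stage by setting $q(\mu,\beta)=0$ at all $\beta<\gamma$ where it is undefined. This gives (5).

The final $q$ forces $\mu\in\hat\jmath(B_f)$ for each chosen $f$, and $\mu\in\hat\jmath(Z_\gamma)$ for each $\gamma\in\Gamma$. By elementarity, the intersection of these $B_f$ and $Z_\gamma$ is nonempty. This proves Claim 2.

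The filter generated by all the $B_f$ and $Z_\gamma$ is as required. ∎

### Proof of Theorem C

There are Mahlo cardinals below any measurable cardinal, so we may pass to the model $V[G]$ of Proposition 5.2. Let $\mathcal U$ be the filter obtained there. Each $L_\xi$ is unbounded in $\kappa$ by genericity.

In $V[G]$ choose a strong limit $\lambda>\mu$ of cofinality $\kappa$. Then $\kappa(\lambda)=\kappa$. By indecomposability, every function $\mu\to\lambda$ is equivalent modulo $\mathcal U$ to a bounded function. There are only $\lambda$ bounded functions. So $\mathcal U$ is $\lambda$-small and $(*)_\lambda$ holds.

Now add $\lambda$ Cohen reals. (Raghavan and Shelah [11] combine Cohen forcing and indecomposability in a similar way.) This forcing is ccc and has size $\lambda$. In $V[G]$, let $N$ be the set of all functions from maximal antichains of the forcing to $\lambda$. Then $|N|=\lambda^{\aleph_0}=\lambda$.

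In the extension, the generic filter gives an evaluation map $v:N\to\lambda$. Every function from a set of $V[G]$ to $\lambda$ has the form $v\circ f$, where $f\in V[G]$ takes values in $N$. It follows that $\lambda^{<\kappa}=\lambda$ still holds, that $2^{\aleph_0}=\lambda$, and that the proper filter generated by $\mathcal U$ is $\lambda$-small. Cofinalities are preserved, so $\lambda^\kappa>\lambda$.

Thus $(*)_\lambda$ holds with $\lambda=2^{\aleph_0}$. By Lemma 5.1 and Theorem 3.1, $\mathbf{Set}_{\le2^{\aleph_0}}$ is not algebraically cocomplete. ∎

## 6. Other cofinalities

The same filters answer the second question of [2].

**Theorem D.** *Let $\lambda$ be infinite and $\kappa=\kappa(\lambda)$. Suppose no cardinal $\le\lambda$ is $\kappa$-exceptional; this holds for every $\lambda$ if there is no inner model with a measurable cardinal. Then every endofunctor $F$ of $\mathbf{Set}_{\le\lambda}$ preserves all existing $\kappa$-filtered colimits. In particular, it preserves all existing $(\operatorname{cf}\lambda)$-filtered colimits.*

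*Proof.* Let $X\ne\emptyset$ and $x\in FX$. Write $X=1+I$ and apply Lemma 3.2 with $W=1$. By Lemmas 2.1 and 2.2, $\mathcal F_x$ has a member of size $<\kappa$. So $x$ comes from $FY$ for some nonempty $Y\subseteq X$ of size $<\kappa$.

Colimits that exist in $\mathbf{Set}_{\le\lambda}$ are colimits in $\mathbf{Set}$, because the comparison map induces a bijection on maps into $2$. Let $X=\operatorname{colim}X_i$ be a $\kappa$-filtered colimit. The case $X=\emptyset$ is trivial. Otherwise, each inclusion $Y\to X$ with $|Y|<\kappa$ factors through some $X_i$. So $\operatorname{colim}FX_i\to FX$ is surjective.

For injectivity, suppose $x,y\in FX_i$ have the same image in $FX$. We may assume $X_i\ne\emptyset$. Both elements come from $FY$ for one nonempty $Y\subseteq X_i$ of size $<\kappa$. Some connecting map $X_i\to X_k$ sends $Y$ onto a set $Y'$ that maps injectively into $X$. This injection splits, so $FY'\to FX$ is injective. Hence $x$ and $y$ have the same image in $FX_k$. ∎
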